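\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\trop}{trop}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\TropH}{\mathbb{T}H}

\title{Tropical spin Hurwitz numbers without degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cobigo and Hahn that spin Hurwitz
numbers agree with their tropical counterparts, for targets of any genus and
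parity. Covers are cut along circles, and all signs are read off from Johnson's
quadratic form. The argument works for one tropical cover at a time. As an
application, we recover the degeneration formulae of Lee and Parker.
\end{abstract}
\maketitle

\section{Introduction}

We give an elementary proof of the tropical correspondence theorem for spin
Hurwitz numbers. Our aim is to show that the spin theorem needs only one
ingredient beyond the classical one: a count of the turns of a tangent vector in
an annulus.

\medskip
\paragraph{\textbf{Classical theory}}
Cavalieri, Johnson and Markwig \cite{CJM10} expressed double Hurwitz numbers as
weighted counts of graphs. Bertrand, Brugall\'e and Mikhalkin \cite{BBM11}
extended this to arbitrary targets and profiles. They cut the target along
circles and count the ways to reassemble a cover from its pieces. A circle
covered with degree $m$ can be reglued in $m$ ways, and this is the origin of
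the edge weights in the tropical multiplicity.

\medskip
\paragraph{\textbf{Spin theory}}
In the spin count, which goes back to Eskin, Okounkov and Pandharipande
\cite{EOP08}, each cover carries the sign given by the parity of a theta
characteristic. Cobigo and Hahn prove a tropical correspondence for this count
in \cite[Theorem 1.1]{CH26}, crediting it to Cobigo's master's thesis. Their
proof iterates the degeneration of Lee and Parker \cite{LP13}. It therefore
rests on the gluing of relative stable maps, on families of nodal spin curves,
and on the parity theorem \cite[Theorem 4.2]{LP13}, which is proved by spectral
flow and the localisation of eigenfunctions. Gunningham \cite{Gun16} reaches the
degeneration formulae by another route, constructing a fully extended spin
topological field theory. None of this machinery is used below.

\subsection{Results}
We prove the correspondence theorem in full generality, together with its
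connected version.

\begin{theorem}\label{thm-main}
Fix genera $g$ and $h$, a degree $d\geq1$, a parity $p\in\F$ and odd partitions
$\mu_1,\dots,\mu_n$ of $d$. For every tropical spin target $(B,s_B)$ of genus
$h$ and parity $p$ with $n$ ends,
\[
H^{\bullet,p}_{g\to h}(\mu_1,\dots,\mu_n)
=\TropH^{\bullet,p}_{g\to h}(\mu_1,\dots,\mu_n).
\]
The same equality holds for the connected numbers.
\end{theorem}

\paragraph{\textbf{Strategy.}}
The parity of a theta characteristic is the Arf invariant of a quadratic form
$q$ on homology. This classical fact (Theorem \ref{thm-johnson}) concerns a
single smooth surface and is our only input about spin structures. We cut and
count as in \cite{BBM11}. A cutting circle $\gamma$ of degree $m$ has
$q(\gamma)=m+1$. If all degrees are odd, the circles therefore drop out of the
Arf invariant and the parity is additive. If one degree $m$ is even, rotating
that gluing by $2\pi/m$ reverses the parity, and the contributions cancel.

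This alternative is Lemma \ref{lem-parity}. For a target cut along one circle,
its statement is the parity theorem of Lee and Parker. The closest precedent for
its proof is Wong's treatment of prong-matchings of multi-scale differentials
\cite[Proposition 1.1]{Won22}, where the same alternative is obtained from
turning numbers. Additivity of the Arf invariant is standard; see
\cite[Section 5]{Gun16} or \cite[Proposition 2.7]{Bia26}. Our contribution is to
run these arguments directly on branched covers of a spin curve, where they give
the whole of Theorem \ref{thm-main}.

\subsection{Overview}
Section \ref{sec-prelim} collects the definitions and the classical facts we
need. In Section \ref{sec-trop}, we prove Theorem \ref{thm-main} and deduce the
degeneration formulae. The results of \cite{CH26} on completed cycles are
obtained there by separate Fock space methods and are not treated here.

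\section{Preliminaries}\label{sec-prelim}

\subsection{Notation}
A partition $\mu$ is \emph{odd} if all its parts are odd, and $\Aut(\mu)$ is the
group permuting its equal parts. Homology has coefficients in $\F$. The genus of
a possibly disconnected closed surface is defined by $\chi=2-2g$.

Consider a groupoid with finitely many isomorphism classes and finite
automorphism groups. For an isomorphism invariant $F$ of its objects $x$, we
write
\[
\int_x F(x):=\sum_{[x]}\frac{F(x)}{|\Aut(x)|}.
\]
Suppose that each $x$ has a finite set $S(x)$ of decorations, functorially in
$x$. The classes of pairs $(x,\sigma)$ over $x$ are the orbits of $\Aut(x)$ on
$S(x)$, and their automorphism groups are the stabilisers. So the
orbit--stabiliser formula gives
\begin{equation}\label{eq-orbit}
\int_{(x,\sigma)}F(x,\sigma)=\int_x\ \sum_{\sigma\in S(x)}F(x,\sigma).
\end{equation}

\subsection{Spin curves and quadratic forms}
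A \emph{spin curve} $(X,L)$ is a compact Riemann surface with a holomorphic line
bundle $L$ and an isomorphism $L^{\otimes2}\cong K_X$. Its \emph{parity} is
$p(L)=h^0(X,L)\bmod2$.

The pairs $(\xi,\sigma)\in T_xX\times L_x$ with $\sigma^2(\xi)=1$ form a double
cover of the space of non-zero tangent vectors. This is the topological spin
structure of $L$. For an immersed closed curve $\gamma$, let $w_L(\gamma)\in\F$
be the monodromy of this cover along the velocity $\dot\gamma$. In a chart $z$
on which $L$ has a frame $\sqrt{dz}$ with square $dz$, the lifts of $\dot\gamma$
are
\begin{equation}\label{eq-lift}
\sigma=\pm\, dz(\dot\gamma)^{-1/2}\sqrt{dz}.
\end{equation}
Thus each full turn of $dz(\dot\gamma)$ around $0$ contributes $1$ to
$w_L(\gamma)$.

A \emph{quadratic form} on $H_1(X)$ is a map $q\colon H_1(X)\to\F$ with
$q(x+y)=q(x)+q(y)+x\cdot y$. Its \emph{Arf invariant} is
$\Arf(q)=\sum_i q(\alpha_i)q(\beta_i)$, for any symplectic basis
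$(\alpha_i,\beta_i)$. Equivalently, it is the value that $q$ takes more often.

\begin{theorem}[Johnson \cite{Joh80}, building on \cite{Ati71,Mum71}]
\label{thm-johnson}
For a spin curve $(X,L)$, there is a unique quadratic form $q_L$ on $H_1(X)$
such that $q_L(\gamma)=w_L(\gamma)+1$ for all smooth simple closed curves
$\gamma$. It determines the topological spin structure up to isomorphism, and
$\Arf(q_L)=p(L)$.
\end{theorem}

For disconnected $X$, the theorem is applied to each component.

\subsection{Spin Hurwitz numbers}
Let $(D,L)$ be a connected spin curve of genus $h$ and parity $p$, with distinct
marked points $x_1,\dots,x_n$. Let $\mu=(\mu_1,\dots,\mu_n)$ be a tuple of
partitions of $d$. A \emph{Hurwitz cover of type $(g,d,\mu)$} is a holomorphic
branched cover $f\colon C\to D$ of degree $d$, with $C$ of genus $g$ and
possibly disconnected, which has profile $\mu_i$ over $x_i$ and is unramified
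elsewhere. Isomorphisms are taken over $D$.

If all $\mu_i$ are odd, the ramification divisor $R_f$ is even and
$N_f=f^*L\otimes\mathcal O(R_f/2)$ makes $C$ a spin curve. We put $p(f)=p(N_f)$
and $q_f=q_{N_f}$. Away from $R_f$, we have $N_f=f^*L$, and its square is
identified with $K_C$ by $df$. Hence
\begin{equation}\label{eq-pullback}
q_f(\gamma)=w_L(f\circ\gamma)+1
\end{equation}
for every smooth simple closed curve $\gamma\subset C$ that avoids $R_f$.

\begin{definition}
For odd $\mu_i$, the \emph{spin Hurwitz number} is
\[
H^{\bullet,p}_{g\to h}(\mu)=\int_f(-1)^{p(f)},
\]
where $f$ runs over the Hurwitz covers of type $(g,d,\mu)$. We omit the bullet
when only connected covers are counted. For $s\in\F$, we write
$H^{p,s}_{g\to h}(\mu)=\int_f1$, where $f$ runs over the connected covers of
parity $s$.
\end{definition}

\begin{remark}\label{rem-independent}
As is well known, these numbers depend on the marked spin curve only through $h$
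and $p$. We recall why. Quadratic forms of equal dimension and Arf invariant are
isometric \cite{Arf41}, and every symplectic isomorphism of homology groups is
induced by an orientation-preserving diffeomorphism \cite[Chapter 6]{FM12}. By
Theorem \ref{thm-johnson}, any two targets are thus related by a diffeomorphism
preserving $w$. After an isotopy, it matches the marked points and is
holomorphic near them. Composing with it, and pulling back the complex
structure, identifies the two groupoids of covers. Parities are preserved by
\eqref{eq-pullback}.
\end{remark}

\subsection{Tropical covers and spin curves}
A \emph{tropical curve} $\Gamma$ is a finite graph with ends, together with a
genus $g(v)\geq0$ at each vertex. We write $V(\Gamma)$ for its vertices and
$E(\Gamma)$ for its \emph{bounded} edges. A bounded edge, which may be a loop,
consists of two \emph{flags}, and an end consists of one. The genus of $\Gamma$
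is $1-|V(\Gamma)|+|E(\Gamma)|+\sum_vg(v)$.

A \emph{parity function} is a map $s\colon V(\Gamma)\to\F$ that vanishes at the
vertices of genus $0$. A \emph{tropical spin target} $(B,s_B)$ is a connected
tropical curve with numbered ends and a parity function. Its parity is
$\sum_b s_B(b)$.

\begin{definition}\label{def-cover}
A \emph{tropical cover $\pi\colon\Gamma\to B$ of type $(g,d,\mu)$} is a map of
graphs from a possibly disconnected tropical curve of genus $g$, taking bounded
edges to bounded edges and ends to ends. It comes with a positive integer weight
$\omega$ on each bounded edge and each end, and a positive integer $d_v$ at each
vertex. We require:
\begin{enumerate}
\item For each vertex $v$ and each flag $a$ at $\pi(v)$, the weights of the
flags at $v$ over $a$ form a partition $\mu_{v,a}$ of $d_v$.
\item We have $2-2g(v)=d_v\,(2-2g(\pi(v)))-\sum_c(\omega(c)-1)$, where $c$ runs
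over the flags at $v$.
\item The $d_v$ over each vertex of $B$ add up to $d$, and the weights over the
$i$-th end form $\mu_i$.
\end{enumerate}
Isomorphisms are taken over $B$ and preserve all these data. We put
$\mu_v=(\mu_{v,a})_a$ and $\Aut(\mu_v)=\prod_a\Aut(\mu_{v,a})$.
\end{definition}

\section{Tropical spin Hurwitz numbers}\label{sec-trop}

We now fix the data of Theorem \ref{thm-main}. A \emph{tropical spin cover} is a
pair $(\pi,s)$, where $\pi\colon\Gamma\to B$ is a tropical cover of type
$(g,d,\mu)$ with odd weights and $s$ is a parity function on $\Gamma$. Its
isomorphisms, and in particular its automorphisms, are required to preserve $s$.

\begin{definition}[{\cite[Section 3]{CH26}}]
The \emph{multiplicity} of $(\pi,s)$ is
\[
\mult(\pi,s)=\frac{(-1)^{\sum_vs(v)}}{|\Aut(\pi,s)|}
\prod_{e\in E(\Gamma)}\omega(e)
\prod_{v\in V(\Gamma)}|\Aut(\mu_v)|\,
H^{s_B(\pi(v)),\,s(v)}_{g(v)\to g(\pi(v))}(\mu_v).
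\]
The \emph{tropical spin Hurwitz number} $\TropH^{\bullet,p}_{g\to h}(\mu)$ is
the sum of the multiplicities over all isomorphism classes of tropical spin
covers. Restricting to connected $\Gamma$ gives $\TropH^{p}_{g\to h}(\mu)$.
\end{definition}

\begin{remark}
In the language of \cite{CH26}, Definition \ref{def-cover} describes the
tropical Hurwitz covers that are unramified away from the ends of $B$. We have
suppressed edge lengths, since those of $B$ and the weights determine those of
$\Gamma$.
\end{remark}

\subsection{Correspondence theorem}
We prepare the proof of Theorem \ref{thm-main} in three steps: we build a target
from $B$, cut its covers into pieces, and compute the parity of a cover from its
pieces.

\subsubsection*{Step 1: The target}
For each vertex $b$ of $B$, choose a connected spin curve $(D_b,L_b)$ of genus
$g(b)$ and parity $s_B(b)$, with one marked point $x_a$ for each flag $a$ at
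$b$. Choose disjoint coordinate discs $\{|z_a|<2\}$ centred at these points, and
frames $\sqrt{dz_a}$ of $L_b$ on them.

For each bounded edge $\{a,a'\}$, remove the discs $|z_a|\leq\frac12$ and
$|z_{a'}|\leq\frac12$. Call what is left of $D_b$ the surface $D_b^*$. Identify
the two remaining annuli, and the line bundles on them, by
\[
z_az_{a'}=1,\qquad \sqrt{dz_{a'}}=i\,z_a^{-1}\sqrt{dz_a}.
\]
The second rule squares to $dz_{a'}=-z_a^{-2}dz_a$, which is the derivative of
the first. We thus obtain a smooth connected spin curve $(D,L)$ of genus $h$,
with one marked point for each end of $B$. We check in Step 3 that its parity is
$p$.

\subsubsection*{Step 2: Cutting and gluing}
Let $f\colon C\to D$ be a Hurwitz cover of type $(g,d,\mu)$, and pull it back to
each $D_b^*$. Over an annulus $\frac12<|z_a|<2$ it is unramified, so each
component there has the form $z_a=u^m$. Filling in a disc in each such
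coordinate $u$ extends the pullback to a branched cover of $D_b$.

We define a tropical cover $\trop(f)$. Its vertices $v$ are the connected
components $f_v\colon C_v\to D_b$ of these extensions, with their genera and
degrees. Its bounded edges are the annuli of $C$ over the gluing annuli,
weighted by their degrees $m$. Its ends are the points over the marked points of
$D$, weighted by their ramification indices. Condition (2) of Definition
\ref{def-cover} is the Riemann--Hurwitz formula for $f_v$, and the other two
conditions are clear. The genus is $g$ by additivity of the Euler
characteristic.

Conversely, let $\pi\colon\Gamma\to B$ be a tropical cover of type $(g,d,\mu)$,
with even weights allowed. A \emph{piece} at $v\in V(\Gamma)$ is a connected
Hurwitz cover $f_v\colon C_v\to D_{\pi(v)}$ of type $(g(v),d_v,\mu_v)$ with a
labelling: for each $a$, the points over $x_a$ are put in bijection with the
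flags at $v$ over $a$, so that ramification indices match weights. Every such
cover has $|\Aut(\mu_v)|$ labellings.

Fix a piece at every vertex. Around the point labelled by a flag $c$ over $a$,
choose a coordinate $u_c$ with $u_c^{\omega(c)}=z_a$. Let $e=\{c,c'\}$ be a
bounded edge. The isomorphisms over $D$ between the annulus at $c$ and the
annulus at $c'$ are given by
\[
u_cu_{c'}=\zeta_e,\qquad\text{where }\zeta_e^{\,\omega(e)}=1.
\]
A \emph{gluing} $\zeta$ is a choice of one such isomorphism for each bounded
edge, so there are $\prod_e\omega(e)$ gluings. Each of them assembles the
surfaces $f_v^{-1}(D^*_{\pi(v)})$ into a Hurwitz cover
$f_\zeta\colon C_\zeta\to D$ of type $(g,d,\mu)$.

\begin{lemma}\label{lem-cut}
Cutting and gluing are inverse equivalences between the following groupoids:
\begin{enumerate}
\item pairs $(f,\iota)$ of a Hurwitz cover of $D$ and an isomorphism
$\iota\colon\trop(f)\to\pi$;
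\item pairs $((f_v)_v,\zeta)$ of a piece at each vertex of $\Gamma$ and a
gluing.
\end{enumerate}
Moreover, $C_\zeta$ is connected if and only if $\Gamma$ is.
\end{lemma}

\begin{proof}
The isomorphism $\iota$ indexes the components obtained from $f$ by $V(\Gamma)$
and labels them, and the way they overlap in $C$ is a gluing. Regluing returns
$(f,\iota)$, and cutting $f_\zeta$ returns $((f_v)_v,\zeta)$. An isomorphism in
(1) is the same as a family of label-preserving isomorphisms over the surfaces
$D_b^*$ that commutes with the gluings. On each annulus these maps are rotations
in the coordinates $u_c$, so they extend uniquely over the discs. This gives
exactly the isomorphisms in (2). The last claim holds because each piece stays
connected when discs are removed.
\end{proof}

\subsubsection*{Step 3: Parities}
Keep $\pi$ and the pieces $f_v$ fixed. For $e=\{c,c'\}\in E(\Gamma)$, let
$\gamma_e\subset C_\zeta$ be the circle $|u_c|=1$. Its image runs $\omega(e)$
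times around a circle $|z_a|=1$, so the velocity makes $\omega(e)$ full turns.
By \eqref{eq-lift} and \eqref{eq-pullback},
\begin{equation}\label{eq-circle}
q_{f_\zeta}(\gamma_e)=\omega(e)+1.
\end{equation}

\begin{lemma}\label{lem-parity}\leavevmode
\begin{enumerate}
\item If all weights of $\pi$ are odd, then $p(f_\zeta)=\sum_vp(f_v)$ for every
gluing $\zeta$.
\item If some weight of $\pi$ is even, then $\sum_\zeta(-1)^{p(f_\zeta)}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We view $C_\zeta$ as the union, along the circles $\gamma_e$, of the surfaces
$C_v$ with the corresponding discs $|u_c|<1$ removed. Put $q=q_{f_\zeta}$.

(1) Represent a symplectic basis of each $H_1(C_v)$ by simple closed curves
that avoid all discs $|u_c|\leq1$. By \eqref{eq-pullback}, the forms $q$ and
$q_{f_v}$ agree on these curves. Together they span a non-degenerate subspace
$W\subset H_1(C_\zeta)$, and $\dim W^\perp=2b_1(\Gamma)$.

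Consider the $b_1(\Gamma)$ circles $\gamma_e$ with $e$ outside a spanning forest
of $\Gamma$. They lie in $W^\perp$ and are pairwise disjoint. They are linearly
independent, since each is crossed once by a loop that misses the others. Hence
they extend to a symplectic basis $(\gamma_e,\delta_e)$ of $W^\perp$, and
\[
\Arf(q)=\sum_v\Arf(q_{f_v})+\sum_eq(\gamma_e)q(\delta_e).
\]
The last sum vanishes by \eqref{eq-circle}, and Theorem \ref{thm-johnson} gives
the claim.

(2) The ends have odd weights, so there is a bounded edge $e=\{c,c'\}$ of even
weight $m$. Let $\zeta'$ be obtained from $\zeta$ by multiplying $\zeta_e$ by
$\exp(2\pi i/m)$. The map $\zeta\mapsto\zeta'$ permutes the gluings, so it is
enough to show that $p(f_{\zeta'})=p(f_\zeta)+1$.

Write $u=u_c$ and $z=u^m$, and fix $1<\rho<2^{1/m}$. Choose a smooth function
$\theta\colon[1,\rho]\to[0,1]$ that equals $1$ near $1$ and $0$ near $\rho$.
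Define $\varphi\colon C_\zeta\to C_{\zeta'}$ by
\[
\varphi(u)=\exp\bigl(2\pi i\,\theta(|u|)/m\bigr)\,u
\qquad\text{on the collar }1\leq|u|\leq\rho,
\]
and by the identity elsewhere. Near $\gamma_e$ it turns the relation
$uu_{c'}=\zeta_e$ into $uu_{c'}=\zeta'_e$, so it is a diffeomorphism.

Let $\alpha\subset C_\zeta$ be a smooth simple closed curve. After an isotopy,
it avoids the ramification points and meets the collar in $k$ radial segments,
where $k\equiv\alpha\cdot\gamma_e \pmod 2$. The curves $f_\zeta\circ\alpha$ and
$f_{\zeta'}\circ\varphi\circ\alpha$ in $D$ coincide outside these segments. On a
segment, parametrised by $r=|u|$, they are $z=\lambda r^m$ and
$z=\lambda r^m\exp(2\pi i\theta(r))$ for a constant $\lambda$. The ratio of
their velocities is
\[
\exp\bigl(2\pi i\,\theta(r)\bigr)\cdot
\Bigl(1+\frac{2\pi i}{m}\,r\,\theta'(r)\Bigr).
\]
The first factor makes one full turn. The second has real part $1$ and equals
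$1$ at both endpoints, so it makes none. By \eqref{eq-lift}, each segment
changes $w_L$ by $1$. Therefore \eqref{eq-pullback} gives
\[
q_{f_{\zeta'}}(\varphi_*x)=q(x)+x\cdot\gamma_e
\]
for $x=[\alpha]$. Both sides are quadratic forms and such classes span
$H_1(C_\zeta)$, so this holds for all $x$.

The right-hand side equals $q(x+\gamma_e)+q(\gamma_e)$, which is
$q(x+\gamma_e)+1$ by \eqref{eq-circle}. Thus $q_{f_{\zeta'}}$ takes the value
$1$ exactly as often as $q$ takes the value $0$. The two Arf invariants are
opposite, as required.
\end{proof}

Applying (1) to the identity cover of $B$ gives $p(L)=\sum_bs_B(b)=p$. By Remark
\ref{rem-independent}, we may use $(D,L)$ to compute the spin Hurwitz numbers in
Theorem \ref{thm-main}.

\subsection{Proof of Theorem \ref{thm-main}}
For a tropical cover $\pi$ of type $(g,d,\mu)$, let $N(\pi)$ be the contribution
to $H^{\bullet,p}_{g\to h}(\mu)$ of the covers $f$ with $\trop(f)\cong\pi$. Each
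such $f$ admits $|\Aut(\pi)|$ isomorphisms $\iota$. So \eqref{eq-orbit} and
Lemma \ref{lem-cut} give
\[
|\Aut(\pi)|\,N(\pi)=\int_{(f,\iota)}(-1)^{p(f)}
=\int_{(f_v)_v}\ \sum_\zeta(-1)^{p(f_\zeta)}.
\]
If $\pi$ has an even weight, this is zero by Lemma \ref{lem-parity}(2).
Otherwise, Lemma \ref{lem-parity}(1) shows that the inner sum is
$\prod_e\omega(e)\prod_v(-1)^{p(f_v)}$, and the count factors over the vertices.
Forgetting the labellings by \eqref{eq-orbit}, we find
\[
|\Aut(\pi)|\,N(\pi)=\prod_{e\in E(\Gamma)}\omega(e)
\prod_{v\in V(\Gamma)}\Bigl(|\Aut(\mu_v)|\sum_{t\in\F}(-1)^t\,
H^{s_B(\pi(v)),\,t}_{g(v)\to g(\pi(v))}(\mu_v)\Bigr).
\]
If $g(v)=0$, the term $t=1$ vanishes, because the theta characteristic of
$\mathbb P^1$ is even. Expanding the product therefore gives a sum over the
parity functions $s$ on $\Gamma$:
\[
N(\pi)=\sum_s\frac{|\Aut(\pi,s)|}{|\Aut(\pi)|}\mult(\pi,s)
=\sum_{[s]}\mult(\pi,s).
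\]
Here $[s]$ runs over the orbits of $\Aut(\pi)$, that is, over the isomorphism
classes of tropical spin covers with underlying cover $\pi$. Summing over the
classes of $\pi$ proves the theorem. Summing only over those with connected
$\Gamma$ proves the connected version. \qed

\begin{example}
Let $B$ be a vertex of genus $0$ with one loop and no ends, and let $d=2$. Then
$D$ is a torus and $L$ is even. The double covers of $D$ correspond to the four
line bundles $\eta$ with $\eta^{\otimes2}\cong\mathcal O$. The parity
$h^0(L)+h^0(L\otimes\eta)$ is odd only for $\eta=L$, so the spin Hurwitz number
is $\frac12(3-1)=1$. On the tropical side there are two covers with all weights
$1$, namely two disjoint loops and a cycle of length two. Each has multiplicity
$\frac12$. The remaining tropical cover is a loop of weight $2$, whose two
gluings give the two covers that cancel.
\end{example}

\subsection{Application: Degeneration formulae}
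Targets with a single bounded edge give the formulae of Lee and Parker. We omit
the genus of the source, which is fixed by the Riemann--Hurwitz formula, and put
$\mathfrak z(\nu)=|\Aut(\nu)|\prod_j\nu_j$.

\begin{corollary}[{\cite[Theorem 1.1]{LP13}}]
Let $\nu$ run over the odd partitions of $d$.
\begin{enumerate}
\item Let $h=h_1+h_2$ and $p=p_1+p_2$, where $p_i=0$ if $h_i=0$. For
$0\leq k\leq n$,
\[
H^{\bullet,p}_{\to h}(\mu_1,\dots,\mu_n)=\sum_\nu\mathfrak z(\nu)\,
H^{\bullet,p_1}_{\to h_1}(\mu_1,\dots,\mu_k,\nu)\,
H^{\bullet,p_2}_{\to h_2}(\nu,\mu_{k+1},\dots,\mu_n).
\]
\item If $h\geq2$ or $(h,p)=(1,0)$, then
\[
H^{\bullet,p}_{\to h}(\mu_1,\dots,\mu_n)=\sum_\nu\mathfrak z(\nu)\,
H^{\bullet,p}_{\to h-1}(\nu,\nu,\mu_1,\dots,\mu_n).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Let $B$ have one bounded edge $\{a,a'\}$. In (1) it joins two vertices of genera
$h_i$ and parities $p_i$. In (2) it is a loop at a vertex of genus $h-1$ and
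parity $p$. Consider the covers of $D$ whose annuli over this edge have degrees
forming a given partition $\nu$, and label these annuli by the parts of $\nu$.
There are $|\Aut(\nu)|$ ways to do so.

As in Lemma \ref{lem-cut}, such a labelled cover amounts to a possibly
disconnected cover of each $D_b$, one of the $|\Aut(\nu)|^2$ labellings of the
points over $x_a$ and $x_{a'}$, and one of $\prod_j\nu_j$ gluings. By Lemma
\ref{lem-parity}, the signs cancel unless $\nu$ is odd, and in that case they
multiply. Now apply \eqref{eq-orbit}.
\end{proof}

\begin{thebibliography}{BBM11}

\bibitem[Arf41]{Arf41}
C.~Arf, \emph{Untersuchungen \"uber quadratische Formen in K\"orpern der
Charakteristik 2 (Teil I)}, J. Reine Angew. Math. \textbf{183} (1941), 148--167.

\bibitem[Ati71]{Ati71}
M.~F.~Atiyah, \emph{Riemann surfaces and spin structures}, Ann. Sci. \'Ecole
Norm. Sup. (4) \textbf{4} (1971), 47--62.

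\bibitem[BBM11]{BBM11}
B.~Bertrand, E.~Brugall\'e and G.~Mikhalkin, \emph{Tropical open Hurwitz
numbers}, Rend. Semin. Mat. Univ. Padova \textbf{125} (2011), 157--171.

\bibitem[Bia26]{Bia26}
F.~Bianchi, \emph{A presentation of the even spin mapping class group},
arXiv:2601.00420.

\bibitem[CJM10]{CJM10}
R.~Cavalieri, P.~Johnson and H.~Markwig, \emph{Tropical Hurwitz numbers},
J. Algebraic Combin. \textbf{32} (2010), 241--265.

\bibitem[CH26]{CH26}
L.~L.~Cobigo and M.~A.~Hahn, \emph{Tropical spin Hurwitz numbers},
arXiv:2610.36390.

\bibitem[EOP08]{EOP08}
A.~Eskin, A.~Okounkov and R.~Pandharipande, \emph{The theta characteristic of a
branched covering}, Adv. Math. \textbf{217} (2008), 873--888.

\bibitem[FM12]{FM12}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton
University Press, 2012.

\bibitem[Gun16]{Gun16}
S.~Gunningham, \emph{Spin Hurwitz numbers and topological quantum field theory},
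Geom. Topol. \textbf{20} (2016), 1859--1907.

\bibitem[Joh80]{Joh80}
D.~Johnson, \emph{Spin structures and quadratic forms on surfaces}, J. London
Math. Soc. (2) \textbf{22} (1980), 365--373.

\bibitem[LP13]{LP13}
J.~Lee and T.~H.~Parker, \emph{Spin Hurwitz numbers and the Gromov--Witten
invariants of K\"ahler surfaces}, Comm. Anal. Geom. \textbf{21} (2013),
1015--1060. Theorem numbers refer to the preprint \emph{Recursion formulas for
spin Hurwitz numbers}, arXiv:1212.1825.

\bibitem[Mum71]{Mum71}
D.~Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci.
\'Ecole Norm. Sup. (4) \textbf{4} (1971), 181--192.

\bibitem[Won22]{Won22}
Y.~M.~Wong, \emph{An algorithm to compute the fundamental classes of spin
components of strata of differentials}, arXiv:2211.16061.

\end{thebibliography}
\end{document}
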